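# On Optimal Algorithms for Projection onto Top-$k$-sum and Ordered Weighted Sublevel Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *ordered weighted sum* applies a nonincreasing weight vector $w$ to the sorted components of its argument. The top-$k$-sum is the case of weights in $\{0,1\}$. We determine, for every $w$, the complexity of the exact Euclidean projection onto a sublevel set of this function. If the distinct weights occur $n_1,\dots,n_m$ times, then an unsorted vector in $\mathbb R^n$ can be projected deterministically in $O(n+\sum_j n_j\log(n/n_j))$ operations, and no algebraic algorithm, deterministic or randomized, does better. In particular, the projections onto the top-$k$-sum sublevel set and the vector-$k$-norm ball take $O(n)$ operations in the worst case, with no sorting and with a constant independent of $k$. For sorted input, a second deterministic algorithm takes $O(n)$ operations for every $w$. The same bounds hold for the ordered weighted $\ell_1$ ball, where the previous worst-case bound was $O(n\log n)$ even after sorting.

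## 1 Introduction

Let $x^\downarrow$ denote the nonincreasing rearrangement of $x\in\mathbb R^n$. Given an input $x^0\in\mathbb R^n$, a budget $r\in\mathbb R$, and weights $w_1\ge\dots\ge w_n$, we seek the exact solution of

$$
\operatorname*{minimize}_{x\in\mathbb R^n}\ \tfrac12\|x-x^0\|_2^2\quad\text{subject to}\quad f_w(x):=\sum_{i=1}^n w_ix^\downarrow_i\le r. \tag{1}
$$

When $w$ consists of $k$ ones followed by zeros, $f_w$ is the top-$k$-sum $\mathsf T_{(k)}$, and (1) is the projection needed by iterative solvers for superquantile (CVaR) constraints [17, 23, 24]. Other weights give mixtures of superquantiles, also called spectral risk measures. Applied to $|x|$, nonnegative weights give the ordered weighted $\ell_1$ (OWL) norms [27], which include the vector-$k$-norm.

For the top-$k$-sum, the grid search of Wu et al. [25] costs $O(k(n-k))$ on sorted input. Roth and Cui [24] reduced this to $O(n)$; see also Luxenberg et al. [17]. On unsorted input, the methods of [24] cost $O(n+\bar k_1\log n)$, where the solution-dependent index $\bar k_1$ is at least $k$. This is of order $n\log n$ whenever $k$ is proportional to $n$. Pan and Yan [22] avoid sorting with a finitely terminating method whose running time is empirically linear. Zhang et al. [28] project onto a closely related cone by bisection, at a worst-case cost that depends on the tolerance.

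Less is known for general weights. Davis [7] projects onto the OWL ball in $O(n\log n)$ operations, and the logarithm remains when the input is sorted. Li and Li [15] give a finitely terminating semismooth Newton method. Wu and Ding [26] treat both problems by root finding to a prescribed tolerance. If $w$ has $m$ distinct values, the algorithm of Lim and Wright [16] evaluates the proximal operator of $\lambda f_w$ in $O(n\log m)$ operations. This solves (1) only when the multiplier $\lambda$ is already known.

Our contribution is to settle the complexity of (1) for every weight vector. Let the distinct values of $w$, from largest to smallest, occur $n_1,\dots,n_m$ times, and set

$$
E(w):=\sum_{j=1}^m n_j\log\frac n{n_j}\ \le\ n\log m .
$$

We prove the following bounds, all with absolute constants.

1. For sorted input, (1) is solved deterministically in $O(n)$ operations (Proposition 1).
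2. For unsorted input, (1) is solved deterministically in $O(n+E(w))$ operations (Proposition 2). For the top-$k$-sum this is $O(n)$.
3. Once it is known which weight each component of $x^0$ receives, $O(n)$ expected operations suffice (Proposition 2).
4. For each fixed $w$, unsorted input requires $\Omega(n+E(w))$ operations. With randomization, the optimal expected number of comparisons is $E(w)\pm O(n)$ (Proposition 3).

The bound is linear for some weights with many distinct values. For example, $E(w)=O(n)$ whenever $w$ has at most $n/\log n$ nonzero entries.

Section 2 reduces (1) to a scalar equation. Section 3 gives the two algorithms, the lower bound, and extensions to norm balls and unequal probabilities. Section 4 concludes. Proofs of the supporting lemmas are in Appendices A and B.

### Notation and preliminaries

Logarithms are binary, and $t_+:=\max\{t,0\}$. We count arithmetic operations and comparisons on reals, as well as all bookkeeping, at unit cost. Order statistics and weighted medians can be found in deterministic linear time [2, 6]. Ties among components of $x^0$ are ordered by index.

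Consider a sequence $y_1,\dots,y_N$ with masses $p_i>0$, and put $P_i=\sum_{l\le i}p_l$ and $Y_i=\sum_{l\le i}p_ly_l$.

- An index $i\in\{0,\dots,N\}$ is a *contact* if $(P_i,Y_i)$ lies on the least concave majorant of these $N+1$ points.
- If $i<j$ are consecutive contacts, then $\{i+1,\dots,j\}$ is a *pool*. Its *value* is the $p$-weighted mean of its entries. Adjacent pools may have equal values.
- An entry is *free* if it forms a pool by itself.

The minimizer of $\sum_i p_i(x_i-y_i)^2$ over the cone $\mathcal K:=\{x:x_1\ge\dots\ge x_N\}$ assigns to each entry the value of its pool [1, Chapter 1].

## 2 Equivalent Formulations and Known Techniques

The facts in this section are standard or elementary. We prove them in Appendix A in the form needed later, with ties allowed.

### 2.1 Sorted formulation

Let $a:=(x^0)^\downarrow$. We carry masses $p_i$ in the notation because our algorithms aggregate entries. In problem (1), all masses equal one. Define

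$$
y(\lambda):=a-\lambda w,\qquad x(\lambda):=\operatorname*{arg\,min}_{x\in\mathcal K}\sum_i p_i(x_i-y_i(\lambda))^2,\qquad \varphi(\lambda):=\sum_i p_iw_ix_i(\lambda).
$$

"Pools at $\lambda$" are the pools of $y(\lambda)$. Write $P(C)$, $A(C)$, $W(C)$ for the sums of $p_i$, $p_ia_i$, $p_iw_i$ over $i\in C$, and write $A_i,W_i$ for the corresponding prefix sums. Then

$$
\varphi(\lambda)=\sum_{\text{pools }C\text{ at }\lambda}\frac{W(C)\,\bigl(A(C)-\lambda W(C)\bigr)}{P(C)}. \tag{2}
$$

Projections are nonexpansive and monotone, so $\varphi$ is continuous and nonincreasing. This holds for arbitrary vectors $a$ and $w$.

**Assumption 1.** (i) The vector $w$ is not constant, and either $\sum_i p_iw_i\ne0$ or $r>0$. (ii) $f_w(x^0)>r$.

The excluded cases are immediate. If $w$ is constant, the constraint is linear. If $w$ is nonconstant with sum zero, then $f_w\ge0$, with equality exactly on constant vectors, which settles $r\le0$. If (ii) fails, then $x^0$ is the solution.

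**Lemma 1 (Pooling).**

(a) Every pool of a subinterval, computed for that subinterval alone, lies inside a pool of the whole sequence.

(b) The pools do not change if the sequence is cut at contacts and the parts are treated separately. They also do not change if an interval inside a pool is replaced by one entry with the same total mass and mean.

(c) Let $L$ and $R$ be adjacent intervals, with $L$ on the left. Let their own pools have values $u_i,v_j$ and masses $\mu_i,\mu'_j$, respectively, and put

$$
G(\theta):=\sum_i\mu_i(\theta-u_i)_+-\sum_j\mu'_j(v_j-\theta)_+ .
$$

Call the pools with $G(u_i)<0$ or $G(v_j)>0$ *absorbed*. For any root $\theta$ of $G$, these are exactly the pools with $u_i<\theta$ or $v_j>\theta$. The pools of $L\cup R$ are obtained by uniting the absorbed pools and keeping all others.

**Lemma 2 (Monotonicity).** Let $a$ and $w$ be nonincreasing, and let $\lambda\ge0$.

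(a) Every entry is free at $0$. Every pool at $\lambda$ lies inside a pool at any $\lambda'\ge\lambda$. If $w$ is not constant, there is a single pool for all large $\lambda$.

(b) An interval on which $w$ is constant contains no pool with two or more entries, and its free entries are consecutive.

(c) Entry $e$ is free at $\lambda$ if and only if $\lambda\le t_e$, where the *threshold* $t_e$ is

$$
t_e:=\min_{q:\,\beta_q>0}\frac{\alpha_q}{\beta_q},\qquad \alpha_q:=\sum_i p_i|a_i-a_e|,\qquad \beta_q:=\sum_i p_i|w_i-w_e|. \tag{3}
$$

Both sums run over the indices between $e$ and $q$ inclusive, and $\min\emptyset=+\infty$.

**Lemma 3.** Under Assumption 1, the equation $\varphi(\lambda)=r$ has a unique root $\bar\lambda$. This root is positive, and $x(\bar\lambda)$ solves (1) for the input $a$.

### 2.2 Unsorted formulation

The *groups* are the $m$ maximal intervals of ranks on which $w$ is constant. We call $x^0$ *grouped* if we know the group of every component. The order inside a group may be unknown. For grouped input, $f_w(x^0)$ can be evaluated, and Assumption 1 checked, in $O(n)$ operations.

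Grouping is the multiple selection problem, and the next bound goes back to Dobkin and Munro [9].

**Lemma 4.** Any $x^0\in\mathbb R^n$ can be grouped deterministically in $O(n+E(w))$ operations.

For grouped input, the sorted vector $a$ is used only in the analysis and is never formed.

## 3 Proposed Algorithms

Both algorithms locate $\bar\lambda$ by evaluating $\varphi$ at trial values, and both make successive evaluations cheaper. The first works on sorted input and solves longer and longer intervals at the unknown multiplier. The second works on grouped input and removes a constant fraction of the data in each round.

### 3.1 A parametric merging approach

In this subsection $a$ and $w$ are arbitrary vectors. We maintain an open interval $I$ containing a root of $\varphi=r$, together with a partition of $\{1,\dots,n\}$ into $M$ intervals, called *segments*. The invariant is that the pools of each segment, computed for that segment alone, are the same for all $\lambda\in I$.

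These pools are stored in order in a balanced search tree that supports splitting and joining in logarithmic time, as is done for convex hulls in [21]. Each node stores the sums of $P(C)$, $A(C)$, $W(C)$, $A(C)W(C)/P(C)$ and $W(C)^2/P(C)$ over its subtree.

**Lemma 5.** Let $\lambda\in I$.

(a) Given two adjacent segments of total length $s$, the tree of their union at $\lambda$ can be built in $O(\log^2s)$ operations. This procedure uses $\lambda$ only to test the signs of affine functions of $\lambda$.

(b) The value $\varphi(\lambda)$ can be computed in $O(M\log^2(2n/M))$ operations, leaving the trees unchanged.

Algorithm 1 runs many merges at the unknown root simultaneously. This is Megiddo's parametric search [18]. The idea of using the progress of such a search to speed up its own test is due to Frederickson [10].

> **Algorithm 1 (Parametric merging).**
> Set $I=\mathbb R$ and make every index a segment. While $M>1$, perform the following stage.
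>
> 1. Form $\lfloor M/2\rfloor$ disjoint pairs of adjacent segments. Start the procedure of Lemma 5(a) on the $J$ pairs whose total length is at most $6n/M$.
> 2. Advance each merge until it finishes or reaches a test whose sign is not constant on $I$.
> 3. If more than $J/2$ merges are unfinished, evaluate $\varphi$ at a median $\hat\lambda$ of the roots of their pending tests. If $\varphi(\hat\lambda)=r$, return $\hat\lambda$. Otherwise, intersect $I$ with $(\hat\lambda,\infty)$ if $\varphi(\hat\lambda)>r$, or with $(-\infty,\hat\lambda)$ if $\varphi(\hat\lambda)<r$, and go to step 2.
> 4. Keep the finished merges and undo the others.
>
> When $M=1$, formula (2) is affine on $I$. Return a solution of $\varphi(\lambda)=r$ in $I$.

**Proposition 1.** If $\varphi=r$ has a root, then Algorithm 1 finds one in $O(n)$ operations. Consequently, for every nonincreasing $w$, problem (1) with sorted input is solved deterministically in $O(n)$ operations.

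*Proof.* Since $\varphi$ is nonincreasing, $I$ always contains a root. Every test passed by a finished merge has constant sign on the current $I$. That merge is therefore valid for all $\lambda\in I$, and the invariant is preserved.

Consider one stage. There are at least $M/3$ pairs, and fewer than $M/6$ of them are longer than $6n/M$. Hence $J>M/6$. Each of the $J$ merges makes at most $\ell=O(\log^2(6n/M))$ tests.

An evaluation in step 3 removes at least half of the pending roots from $I$, so it decides more than $J/4$ tests. The stage therefore has at most $4\ell$ evaluations. By Lemma 5, its cost is

$$
O\bigl(M\log^4(6n/M)\bigr)=O\bigl(\sqrt{nM}\bigr).
$$

At least $J/2$ merges finish, so the next stage has at most $11M/12$ segments. The stage costs thus sum to $O(n)$. Given the root, the pool-adjacent-violators algorithm [1] computes $x(\lambda)$ in $O(n)$ operations, and Lemma 3 gives the last claim. ∎

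The root search did not use monotonicity of $a$ or $w$. By the KKT conditions, it therefore also gives the exact projection onto any nonempty intersection of $\mathcal K$ with a hyperplane in $O(n)$ operations. This problem is solved to a tolerance in [26].

### 3.2 A prune-and-search approach

We now suppose that Assumption 1 holds and that $x^0$ is grouped. The outer loop is a prune-and-search method in the sense of Megiddo [19]. Its deterministic version tests a weighted median of local candidates, as does Condat's algorithm for the $\ell_{1,\infty}$ ball [5]. There, the rows decouple once the multiplier is fixed. Here a pool can span many groups, so both the evaluation of $\varphi$ and the choice of candidates are global problems. Multidimensional search [20] is another natural tool when $m$ is bounded, but its constant grows at least exponentially with the dimension.

#### 3.2.1 The reduced problem

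The state of the algorithm is determined by two numbers $0\le\lambda^-<\bar\lambda<\lambda^+$, which appear only in the analysis.

- An *atom* is a pool at $\lambda^-$. It is stored as a single entry $(p_e,a_e,w_e)$, consisting of its mass and the means of $a$ and $w$.
- A *chain* is the sequence of atoms in one pool at $\lambda^+$, provided that there are at least two of them.
- An atom that is itself a pool at $\lambda^+$ is *discarded*. Its term $p_ew_e(a_e-\lambda w_e)$ is added to an affine function $\psi(\lambda)$.
- Within a chain, the one-component atoms from a common group form a *block*. Every other atom is a block by itself.

Along a chain, $a$ and $w$ are nonincreasing. By Lemma 2(b), each block is an interval of its chain, and $w$ is constant on it. The blocks of a chain are stored in order, but the atoms inside a block are unsorted. Let $N$ be the total number of atoms in all chains.

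By Lemmas 1(b) and 2(a), the pools at any $\lambda\in[\lambda^-,\lambda^+]$ are the discarded atoms together with the pools of the individual chains. Thus $\varphi(\lambda)$ equals $\psi(\lambda)$ plus the sum of (2) over the chains.

From now on, thresholds are computed within chains. Every atom of a chain is free at $\lambda^-$ and is not free at $\lambda^+$. Hence

$$
\lambda^-\le t_e<\lambda^+ . \tag{4}
$$

#### 3.2.2 Implementation

The algorithm relies on two subroutines. Below, "at $\lambda+\varepsilon$" means for all sufficiently small $\varepsilon>0$.

**Lemma 6 (Evaluation).** The pools of a chain with $N'$ atoms, at $\lambda$ or at $\lambda+\varepsilon$, can be found in $O(N')$ operations. The output is an ordered list in which each item is either a pool with at least two atoms or the unordered set of free atoms of one block.

**Lemma 7 (Thresholds).** In a chain with $N'$ atoms, the thresholds of $Q\ge1$ given atoms, at most two per block, can be found in $O(N'\log 2Q)$ operations.

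A trial value $\hat\lambda$ is chosen by one of two rules.

*Random rule.* Choose one of the $N$ atoms uniformly and take its threshold.

*Deterministic rule.* Select blocks in order of decreasing size until they hold at least $N/2$ atoms. Let $Q$ be the number selected. In each selected block $B$, take the atoms of ranks $\lceil|B|/3\rceil$ and $|B|+1-\lceil|B|/3\rceil$, and let $t_B$ be the smaller of their thresholds. Take a weighted median of the $t_B$, with weights $|B|$.

> **Algorithm 2 (Prune and search).**
> Start with $\psi=0$ and one chain of $n$ atoms whose blocks are the groups. While $N>0$, perform the following round.
>
> 1. Choose $\hat\lambda$, and compute the pools of all chains at $\hat\lambda$ and the value $\varphi(\hat\lambda)$.
> 2. If $\varphi(\hat\lambda)=r$, set $\bar\lambda=\hat\lambda$ and leave the loop.
> 3. If $\varphi(\hat\lambda)<r$, cut every chain into its pools at $\hat\lambda$.
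> 4. If $\varphi(\hat\lambda)>r$, contract every pool at $\hat\lambda+\varepsilon$ to one atom.
> 5. Discard every atom that is alone in its chain, and update $\psi$.
>
> If $N=0$, obtain $\bar\lambda$ by solving $\psi(\lambda)=r$. Return $x(\bar\lambda)$ in the original order of the components, computed by applying Lemma 6 to the initial chain.

Block sizes can be ordered by counting sort, and steps 3–5 take a constant number of scans. By Lemmas 6 and 7, a round costs $O(N)$ under the random rule and $O(N\log2Q)$ under the deterministic rule.

#### 3.2.3 Analysis

We first show that each round makes progress.

**Lemma 8 (Pruning).** A round that does not stop at step 2 preserves the structure of Section 3.2.1. It removes at least $N/24$ atoms under the deterministic rule. Under the random rule, counting a stop as the removal of all atoms, it removes at least $N/8$ atoms in expectation.

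*Proof.* By Lemma 2(a), the initial state corresponds to $\lambda^-=0$ and a large $\lambda^+$. By (4), every trial value lies in $[\lambda^-,\lambda^+)$, so $\varphi(\hat\lambda)$ is computed correctly.

Step 3 replaces $\lambda^+$ by $\hat\lambda>\bar\lambda$, after which every atom with $t_e\ge\hat\lambda$ is discarded. Step 4 replaces $\lambda^-$ by $\hat\lambda+\varepsilon<\bar\lambda$, and it unites every atom with $t_e\le\hat\lambda$ with at least one other atom. In either case, $N$ drops by at least

$$
\tfrac12\min\bigl\{\#\{e:t_e\ge\hat\lambda\},\ \#\{e:t_e\le\hat\lambda\}\bigr\}. \tag{5}
$$

For the random rule, order the atoms by threshold. The position $\rho$ of the chosen atom is uniform on $\{1,\dots,N\}$, and (5) is at least $\frac12\min\{\rho,N+1-\rho\}$. This has mean at least $N/8$.

For the deterministic rule, consider a selected block $B$ and recall that its free atoms are consecutive.

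- If $t_B\ge\hat\lambda$, both sampled atoms are free at $\hat\lambda$, and so are all atoms between them. These number $|B|+2-2\lceil|B|/3\rceil\ge|B|/3$ in total.
- If $t_B\le\hat\lambda$, one sampled atom is not free at $\hat\lambda+\varepsilon$. Then no atom on one of its two sides in $B$ is free either. Hence at least $|B|/3$ atoms have $t_e\le\hat\lambda$.

By the choice of the weighted median, the blocks of each kind hold at least $N/4$ atoms. Both counts in (5) are therefore at least $N/12$. ∎

A deterministic round is expensive when $Q$ is large. The next lemma charges this expense to the small groups. Let $N_t$ and $Q_t$ be the values of $N$ and $Q$ in round $t$.

**Lemma 9 (Total cost).** Under the deterministic rule, $\sum_tN_t\log2Q_t=O(n+E(w))$.

*Proof.* Fix a round, and assign each atom to the group of its first component. Group $j$ receives at most $n_j$ atoms. We claim that they form at most three blocks.

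By Lemma 2(b), a chain that meets group $j$ must cross one of the two ends of that group. So at most two chains meet the group, and its one-component atoms form at most two blocks. Likewise, a larger atom that starts in group $j$ must cross its right end, so there is at most one such atom. This proves the claim.

Put $g=\lceil Q_t/3\rceil$. The $g-1$ largest groups receive at most $Q_t-1$ blocks. By the definition of $Q_t$, these blocks hold fewer than $N_t/2$ atoms. The other groups therefore contain more than $N_t/2$ components, and each of them has $n_j\le n/g\le3n/Q_t$.

Define $\nu(s):=\sum\{n_j:\log(n/n_j)\ge s\}$, so that $\int_0^\infty\nu(s)\,ds=E(w)$. We have shown that

$$
N_t\le2\nu(s)\qquad\text{whenever }0\le s\le\log(Q_t/3).
$$

By Lemma 8, $N_{t+1}\le\frac{23}{24}N_t$, so the sum of any subfamily of the $N_t$ is at most 24 times its largest member. Hence

$$
\sum_tN_t\bigl(\log(Q_t/3)\bigr)_+=\int_0^\infty\sum_{t:\ \log(Q_t/3)\ge s}N_t\ ds\ \le\ 48\int_0^\infty\nu(s)\,ds=48E(w).
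$$

Since also $\sum_tN_t\le24n$, the lemma follows. ∎

These lemmas give our main result.

**Proposition 2.** For every nonincreasing $w$, problem (1) with unsorted input is solved deterministically in $O(n+E(w))$ operations. In particular, the projection onto the top-$k$-sum sublevel set takes $O(n)$ operations in the worst case, uniformly in $k$. For grouped input, the random rule gives the exact solution in $O(n)$ expected operations.

*Proof.* If the loop ends with $N=0$, then $\varphi=\psi$ on $[\lambda^-,\lambda^+]$ and $\psi(\lambda^-)>r>\psi(\lambda^+)$. So both ways of leaving the loop produce $\bar\lambda$, and Lemma 3 gives correctness.

The deterministic bound follows from Lemmas 4 and 9. For the top-$k$-sum, $m\le2$ and hence $E(w)\le n$. Under the random rule, Lemma 8 gives $\sum_t\mathbb E[N_t]\le8n$. ∎

The rearrangement argument in the proof of Lemma 3 also shows that $x(\lambda)$ is the proximal point of $\lambda f_w$ at $a$ for $\lambda\ge0$. Lemmas 4 and 6 compute this point in $O(n+E(w))$ operations. By the Moreau decomposition, the same bound holds for the Euclidean projection onto the permutahedron of $w$. This sharpens the $O(n\log m)$ bound of [16].

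### 3.3 A matching lower bound

Davis [7] suggested that OWL projection needs $\Omega(n\log n)$ operations in the worst case. We prove a bound for each individual $w$ by counting leaves.

An algorithm is modeled as an algebraic computation tree with operations $+,-,\times,/$ and sign tests. It may depend arbitrarily on $w$ and $r$. A randomized algorithm is a distribution over correct trees.

**Proposition 3.** Fix $w$ and $r$ satisfying Assumption 1(i), and let $K:=n!/(n_1!\cdots n_m!)$. On some input, every deterministic or randomized algorithm for (1) makes at least $\log K\ge E(w)-n\log\mathrm e$ comparisons in expectation. The complexity of (1) is therefore $\Theta(n+E(w))$.

*Proof.* There is a strictly decreasing $z$ with $w^\top z=r$. To obtain it, take any strictly decreasing vector, and translate it if $\sum_iw_i\neq0$ or scale it otherwise.

Let $U$ be a small open ball around $z+w$. Every $u\in U$ satisfies $w^\top u>r$, and its projection onto the hyperplane $\{x:w^\top x=r\}$ is strictly decreasing, hence feasible. The feasible set lies in $\{x:w^\top x\le r\}$, so this point solves (1) for the input $u$.

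Choose permutation matrices $\Pi_1,\dots,\Pi_K$ such that the vectors $\Pi_iw$ are distinct. On $\Pi_iU$, the solution map is the affine projection $h_i$ onto $\{x:(\Pi_iw)^\top x=r\}$. These maps are distinct. Indeed, two of the hyperplanes could coincide only if $\Pi_iw=-\Pi_jw$ and $r=0$, which Assumption 1(i) excludes.

Now fix a correct tree. It has countably many nodes, and each computed quantity is a rational function of the input. Outside a null set of inputs, two things hold:

- A tested function vanishes only if it is identically zero, so each comparison has at most two possible outcomes.
- The output at a leaf agrees with some $h_i$ only if it is identically $h_i$.

Thus, for almost every $u\in U$, the inputs $\Pi_1u,\dots,\Pi_Ku$ reach $K$ distinct leaves of a binary tree. By Kraft's inequality, they use at least $\log K$ comparisons on average. Averaging over $u$ and over the choice of tree gives the claim for randomized algorithms.

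The inequalities $n!\ge(n/\mathrm e)^n$ and $n_j!\le n_j^{n_j}$ give $\log K\ge E(w)-n\log\mathrm e$. Writing the output takes $n$ operations, so the total is $\Omega(n+E(w))$. ∎

Kaligosi et al. [14] show that multiple selection can be done with $E(w)+O(n)$ expected comparisons, using a variant of Hoare's selection method [13]. Following it with the random rule solves (1) with $E(w)+O(n)$ expected comparisons. The leading constant in Proposition 3 is therefore sharp.

### 3.4 Relation to the vector-$k$-norm and OWL balls

**Proposition 4.** Let $w_1\ge\dots\ge w_n\ge0$, with $w_1>0$, and let $r>0$. The projection onto $\{x:f_w(|x|)\le r\}$ has deterministic complexity $\Theta(n+E(w))$. It takes $O(n)$ operations if $|x^0|$ is sorted. For the vector-$k$-norm ball, it takes $O(n)$ operations on any input.

*Proof.* Put $\tilde w=(w_1,\dots,w_n,-w_n,\dots,-w_1)$. Then $f_{\tilde w}(x,-x)=2f_w(|x|)$ and $E(\tilde w)\le2E(w)+2n$.

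The isometry $(u,v)\mapsto(-v,-u)$ preserves $f_{\tilde w}$ and fixes $(x^0,-x^0)$. By uniqueness, the projection of this point onto $\{f_{\tilde w}\le2r\}$ has the form $(x,-x)$, and $x$ is the required projection. Propositions 1 and 2 give the upper bounds. For the lower bound, repeat the proof of Proposition 3 with $z$ positive. ∎

### 3.5 Unequal probabilities

Let scenario $i$ have probability $p_i>0$. The superquantile at level $\tau\in(0,1)$ is [23]

$$
\mathsf S_\tau(x):=\min_t\Bigl\{t+(1-\tau)^{-1}\sum_ip_i(x_i-t)_+\Bigr\}.
$$

**Proposition 5.** Let $c_1,\dots,c_d>0$. In the norm $(\sum_ip_ix_i^2)^{1/2}$, an unsorted vector can be projected onto $\{x:\sum_jc_j\mathsf S_{\tau_j}(x)\le r\}$ deterministically in $O(n\log2d)$ operations.

*Proof.* Index the scenarios so that the input $a$ is nonincreasing. Suppose that a feasible $x$ has $x_i<x_{i+1}$. Replacing both entries by their $p$-weighted mean strictly decreases the distance to $a$. By Jensen's inequality, it increases no superquantile. Hence the projection lies in $\mathcal K$.

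On $\mathcal K$, the constraint reads $\sum_ip_iw_ix_i\le r$, where

$$
w_i=\sum_j\frac{c_j}{1-\tau_j}\cdot\frac{\operatorname{length}\bigl([P_{i-1},P_i]\cap[0,1-\tau_j]\bigr)}{p_i}.
$$

This $w$ is nonincreasing, has at most $2d+1$ distinct values, and satisfies $\sum_ip_iw_i>0$.

To find the groups, recursively split at its median every piece of two or more scenarios whose probability interval has some $1-\tau_j$ in its interior. At depth $h$, at most $\min\{2^h,d\}$ pieces are split, so the cost is $O(n\log2d)$. Section 3.2 allows arbitrary masses, and $E(w)\le n\log(2d+1)$. ∎

## 4 Conclusions

The projection onto an ordered weighted sublevel set has deterministic complexity $\Theta(n)$ for sorted input and $\Theta(n+E(w))$ for unsorted input. The linear bound of [24] therefore holds without sorting for the top-$k$-sum, and with sorting for all weights.

One refinement remains open. For input that is grouped but not sorted, our $O(n)$ bound for general $w$ uses randomization, and we do not know whether a deterministic algorithm achieves it. Our bounds count exact arithmetic operations, and we have not tested the algorithms numerically.

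## Appendix A. Proofs for Section 2

An index fails to be a contact exactly when its point lies strictly below a chord joining a point on its left to a point on its right.

**Proof of Lemma 1.** (a) A chord for a subinterval is also a chord for the whole sequence, so noncontacts remain noncontacts.

(b) All vertices of the majorant are contacts. Its restriction between two contacts is therefore the majorant of the points between them. Aggregating entries inside a pool only deletes noncontact points, which does not change the majorant.

(c) By (a) and (b), we may treat the pools of $L$ and $R$ as single entries. Suppose first that $\min u\ge\max v$. Then the joint sequence is nonincreasing and every index is a contact. The roots of $G$ form the interval $[\max v,\min u]$, and nothing is absorbed.

Otherwise, $G$ is strictly increasing and $G(\min u)<0<G(\max v)$. Let $\theta$ be its root. The absorbed entries are a nonempty suffix of $L$ with values below $\theta$ and a nonempty prefix of $R$ with values above $\theta$. The equation $G(\theta)=0$ says that their mean is $\theta$.

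Replacing each of them by $\theta$ gives a nonincreasing sequence, whose cumulative-sum graph is concave. This graph lies strictly above the original points in the interior of the absorbed interval, is affine there, and passes through all other points. It is therefore the majorant. ∎

**Proof of Lemma 2.** (a) We have $Y_i=A_i-\lambda W_i$, and both $A_i$ and $W_i$ are concave as functions of $P_i$. The height of a given chord above an intermediate point thus has the form $-c+\lambda c'$ with $c,c'\ge0$. It is nonpositive at $0$ and nondecreasing in $\lambda$. If $w$ is not constant, the chord joining the two endpoints has $c'>0$ at every interior point.

(b) On such an interval, $y(\lambda)$ is nonincreasing, so none of its points lies strictly below a chord between two others. An interior point of a pool lies strictly below the chord of that pool. This proves the first claim. Any pool between two free entries of the interval is contained in the interval, and so is a single entry. This proves the second.

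(c) Entry $e$ is free exactly when no point lies above the line through points $e-1$ and $e$. This means

$$
\sum_{i=e+1}^qp_i(y_i-y_e)\le0\quad(q>e),\qquad\sum_{i=q}^{e-1}p_i(y_i-y_e)\ge0\quad(q<e).
$$

Both inequalities read $\lambda\beta_q\le\alpha_q$. ∎

**Proof of Lemma 3.** We have $\varphi(0)=f_w(x^0)>r$. For large $\lambda$ there is a single pool. By (2), $\varphi$ then tends to $-\infty$ if $\sum_ip_iw_i\ne0$, and equals $0<r$ otherwise. So a positive root exists.

If there were two roots, then $\varphi=r$ on an interval, and one partition into pools would occur at two points of that interval. By (2), all its pools would have $W(C)=0$. This forces $r=0$ and $\sum_ip_iw_i=0$, contrary to Assumption 1.

Sorting a feasible point preserves feasibility. By the rearrangement inequality [12], it does not increase the distance to $a$. The solution of (1) therefore lies in $\mathcal K$, where $f_w(x)=w^\top x$. The point $x(\bar\lambda)$ minimizes $\frac12\|x-a\|^2+\bar\lambda(w^\top x-r)$ over $\mathcal K$ and satisfies the constraint with equality. Hence it is optimal. ∎

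**Proof of Lemma 4.** Split the components recursively at the median, and stop when the ranks of a piece lie in one group. A piece that is split at depth $h$ has at most $2n/2^h$ components, and at most two such pieces meet group $j$. The work charged to group $j$ is therefore

$$
O\Bigl(\sum_{h\ge0}\min\{n_j,\,4n/2^h\}\Bigr)=O\bigl(n_j+n_j\log(n/n_j)\bigr).
$$

Summing over $j$ gives the bound. ∎

## Appendix B. Proofs for Section 3

### B.1 Parametric merging

**Proof of Lemma 5.** (a) Pool values are affine in $\lambda$ and are stored in nonincreasing order. Using the stored sums, one descent in each tree evaluates $G$ at any pool value in $O(\log s)$ operations. The result is again affine in $\lambda$.

Since $G$ is nondecreasing, two binary searches find the absorbed suffix and prefix. We split them off, form their union from the stored sums, and join the remaining trees. The total cost is $O(\log^2s)$. The stored sums do not depend on $\lambda$, so $\lambda$ enters only through sign tests.

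(b) Merge all segments at $\lambda$ along a balanced binary tree, read off (2), and undo the changes.

Level $h=1,\dots,\lceil\log M\rceil$ has at most $M_h=\lceil M/2^h\rceil\le2M/2^h$ merges, whose lengths sum to at most $n$. For $\sigma\ge2$ we have $\log^2s=O(\log^2\sigma+s/\sigma)$. Taking $\sigma=2n/M_h$ bounds the cost of level $h$ by

$$
O\bigl(M_h\log^2(2n/M_h)\bigr)=O\bigl(M2^{-h}(h+\log(2n/M))^2\bigr).
$$

Summing over $h$ gives the claim. ∎

### B.2 Prune and search

Merging unsorted groups by selection is the idea of Lim and Wright [16]. To remove their logarithmic factor, we order the merges by block size and inspect only a short part of each side.

**Proof of Lemma 6.** Represent the pools of an interval by a doubly linked list of nonempty *bags*. A bag is an unordered set of consecutive pools, and each pool carries its sums and a linked list of its atoms. By Lemma 2(b), a single block is represented by one bag of free atoms.

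*Step 1: merging by a full scan.* If two adjacent intervals have $\sigma$ pools in total, the absorbed pools can be found in $O(\sigma)$ operations by the usual median search [3].

Evaluate $G$ at the median $z$ of the undecided values. If $G(z)=0$, we have a root. If $G(z)>0$, all roots are below $z$, which decides every pool with value at least $z$. On $(-\infty,z)$, the terms of these pools are zero or affine, so they can be accumulated in a single affine function. The case $G(z)<0$ is symmetric. Each step halves the number of undecided pools.

*Step 2: merging locally.* Suppose that every bag of $L$ and $R$ contains at most $s$ pools, and that $b$ pools are absorbed. We show that the merge costs $O(s+b)$.

For $\sigma=s,2s,4s,\dots$, let $L'$ be the shortest suffix of bags of $L$ with at least $\sigma$ pools, or all of $L$ if there is no such suffix. Define a prefix $R'$ of $R$ in the same way. Each has at most $2\sigma$ pools. Apply Step 1 to $(L',R')$. Stop if, on each side, either the whole interval was taken or some pool that was taken is not absorbed.

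On stopping, let $\theta$ be a root of the function $G$ for $(L',R')$. All omitted pools of $L$ have values at least $\theta$, and all omitted pools of $R$ have values at most $\theta$. Thus $\theta$ is also a root for $(L,R)$, and the absorbed pools are the same.

If we do not stop, at least $\sigma$ pools are absorbed in $(L',R')$. By Lemma 1(a), they are also absorbed in $(L,R)$. The last $\sigma$ is therefore at most $\max\{s,2b\}$.

Finally, delete the absorbed pools and any emptied bags, and insert the new pool, if there is one, as a bag by itself. The total cost is $O(s+b)$.

*Step 3: the order of the merges.* Build the Cartesian tree of the block sizes in linear time [11]. Its root is a largest block, and its two subtrees are defined recursively on the blocks to the left and to the right.

Process this tree from the leaves upward. At block $B$, merge the result of the left subtree with $B$, and then merge with the result of the right subtree. Every bag involved has at most $|B|$ pools, so Step 2 applies with $s=|B|$.

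The values of $s$ sum to at most $2N'$. A merge that absorbs $b>0$ pools has $b\ge2$ and reduces the number of pools by $b-1$. So the values of $b$ also sum to at most $2N'$. The total cost is $O(N')$, and the final list of bags has the stated form.

Every comparison that involves $\lambda$ is a sign test of an affine function of $\lambda$. To work at $\lambda+\varepsilon$, use the sign of the slope whenever the value at $\lambda$ is zero. ∎

The last proof uses one result from computational geometry. An intersection of $s$ half-spaces in $\mathbb R^3$ can be preprocessed deterministically in $O(s\log2s)$ operations so that its intersection with any query line is found in $O(\log2s)$ operations [8]. Applying this structure to small batches of half-spaces is Chan's grouping technique [4]. The structure is not used when $Q=1$. It is therefore unnecessary for the random rule, and also for the top-$k$-sum, where the $O(1)$ thresholds of a round can be computed one at a time.

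**Proof of Lemma 7.** In $O(N')$ operations, compute the prefix sums $P,A,W$ at all block ends and at the $Q$ query atoms. Call a block *large* if it has at least $Q$ atoms, and *small* otherwise. We treat the constraints $\lambda\beta_q\le\alpha_q$ from the two kinds of blocks separately.

*Large blocks.* Fix a query atom $e$ and a large block $B$ with weight $w_B$. If $w_B=w_e$, then $\beta_q=0$ on $B$, and $B$ contributes nothing to (3). Otherwise, suppose that $B$ lies to the right of $e$; the other case is symmetric. For $q\in B$,

$$
R_q:=\frac{\alpha_q}{\beta_q}=\frac{a_e(P_q-P_e)-(A_q-A_e)}{w_e(P_q-P_e)-(W_q-W_e)},\qquad c_q:=\frac{a_e-a_q}{w_e-w_B}.
$$

The numbers $c_q$ are nondecreasing in $q$. If $q-1$ and $q$ both lie in $B$, then $R_q$ is a convex combination of $R_{q-1}$ and $c_q$ with positive coefficients. This has two consequences within $B$.

- If $c_q\ge R_q$, then $c_{q+1}\ge R_{q+1}\ge R_q$. By induction, $R$ is nondecreasing from $q$ onward.
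- If $c_q<R_q$, then $R_{q-1}>R_q>c_q\ge c_{q-1}$. By induction, $R$ is decreasing up to $q$.

A binary search over the ranks of $B$, recording the smallest ratio seen, therefore finds $\min_{q\in B}R_q$.

Run all $Q$ searches on the same balanced tree of ranks. When a node is first visited, partition its atoms at their median and compute the prefix sums there. At depth $h$, at most $\min\{2^h,Q\}$ nodes are visited, each with at most $|B|/2^h$ atoms. The partitions thus cost $O(|B|\log2Q)$. The searches themselves cost $O(Q\log2|B|)$, which is also $O(|B|\log2Q)$ because $Q\le|B|$.

*Small blocks.* Sort all small blocks, at total cost $O(N'\log2Q)$. This gives $(P_i,A_i,W_i)$ at every index $i$ that immediately precedes or follows an atom of a small block. To each such index associate the half-space

$$
H_i:=\{(\lambda,\theta,\eta):A_i-\lambda W_i-\theta P_i\le\eta\}.
$$

To each query atom $e$ associate the line

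$$
\lambda\mapsto\bigl(\lambda,\ y_e(\lambda),\ A_e-\lambda W_e-y_e(\lambda)P_e\bigr).
$$

The point of this line with parameter $\lambda$ lies in $H_i$ exactly when $(P_i,Y_i)$ is not above the line through points $e-1$ and $e$. By the proof of Lemma 2(c), these conditions hold throughout $[0,t_e]$, and they include every constraint in (3) that comes from a small block.

Divide the half-spaces into $O(N'/Q)$ batches of size at most $Q$. For each batch, build the structure of [8] and find, for each of the $Q$ lines, the largest feasible $\lambda$ (possibly $+\infty$). This costs $O(Q\log2Q)$ per batch.

The threshold $t_e$ is the minimum of the values obtained from the large blocks and from the batches. The total cost is $O(N'\log2Q)$. ∎
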